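# The price of a thin majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound what a narrow honest majority can achieve in the full-information model. Feige (1999) showed that, with $(1+\delta)n/2$ honest players, an honest leader can be elected with probability $\Omega(\delta^{1.65})$, and that no protocol does better than $O(\delta^{1-\eta})$ for any fixed $\eta>0$. We remove the loss in the exponent of his upper bound: every protocol succeeds with probability at most $4\delta/(1+3\delta)$. A linear bound persists if the protocol need only withstand a fixed fraction, greater than one half, of the possible coalitions. We give applications to coin flipping, committee selection with an honest minority, and restricted coalition structures, where the bound is sharp up to a factor of two. Whether a linear rate is attainable against all minority coalitions remains open.

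**Keywords:** Leader election, Collective coin flipping, Full information, Martingale.

## 1. Introduction

### Motivation: fifty-one against fifty.

A council of 101 members must appoint a chair. Fifty-one will follow whatever procedure the bylaws prescribe. The other fifty collude, and the author of the bylaws does not know who they are. There is no trusted urn and there are no sealed envelopes. Members may toss their own coins, but everything they say is heard by all, and a conspirator may lie about his toss. How likely can the bylaws make an honest chair?

Without an honest majority, no positive probability can be guaranteed (Saks, 1989). If a fixed fraction greater than one half is honest, a constant probability can be guaranteed, whatever the size of the council (Boppana and Narayanan, 2000). Our council lies between these cases. We shall see that no bylaws can guarantee more than $1/26$.

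The reason is easiest to state in terms of bets. Let the chair finish by tossing a coin. Suppose that a group of 51 can ensure heads with probability $\varepsilon$ merely by obeying the rules. Then a gambler can start with one dollar, place fair bets only on the announcements of that group, never hold more than $1/\varepsilon$ dollars, and always end with nothing when the result is tails. A second gambler can do the same for tails, betting on a second group of 51.

One of the two gamblers is always ruined, so their fortunes are negatively correlated. But fair bets on different announcements are uncorrelated. All the correlation must therefore come from members common to both groups, and there may be only one such member. The first gambler's strategy has to work whichever of her 51 members that is. The variance she needs grows with the size of her group, and a fortune capped at $1/\varepsilon$ has room for it only when $\varepsilon$ is small.

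### Our contribution.

Suppose that $(1+\delta)n/2$ of $n$ players are honest. Feige (1999) constructed a leader election protocol with success probability $\Omega(\delta^{1.65})$. He also proved that every protocol has success probability $O(\delta^{1-\eta})$, for each $\eta>0$. We know of no subsequent improvement to this upper bound.

Our *main result* (Theorem 2) replaces it with
$$\frac{4\delta}{1+3\delta}.$$
The bound holds for every $n$, with no restriction on the number of rounds or the length of messages. For collective coin flipping, it is half as large.

The proof rests on a description of a protocol's guarantees in terms of bets (Theorem 1). This description makes no reference to majorities, and so it applies more widely. We obtain a linear bound at each of the thresholds $1/2,1/3,1/4,\dots$ that arise in selecting small committees. We also obtain a bound for arbitrary families of possible honest sets, and exhibit families for which it is sharp up to a factor of two.

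We do not close Feige's gap. The optimal success probability is now known to lie between $\Omega(\delta^{1.65})$ and $O(\delta)$, and we do not determine its order.

Section 2 sets up the model and introduces the bets. Section 3 states the main result, and Section 4 develops the applications. Section 5 discusses earlier work, and Section 6 concludes. The proofs are in Section 7.

## 2. Model

### 2.1 Protocols

The set of players is $[n]=\{1,\dots,n\}$. A *protocol* is a finite rooted tree. Each internal node $v$ has an *owner* $i(v)\in[n]$ and a probability distribution $\pi_v$ on its children. Play starts at the root, and the owner of the current node publicly selects a child, until a leaf is reached.

A set $H\subseteq[n]$ of players is *honest*. An honest owner of $v$ selects a child according to $\pi_v$. The other players select as they please and may coordinate. The set $H$ is fixed before play starts, and the protocol does not depend on it.

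This is the usual full-information model. Protocols with synchronous rounds, in which cheaters hear the honest messages of a round before speaking, are covered: imposing a fixed speaking order within each round only weakens the cheaters. An honest player's private memory can be eliminated by passing to the equivalent behavior strategy (Kuhn, 1953). Our upper bounds thus apply to these variants as well.

Write $P(v)$ for the probability that play reaches $v$ when everyone is honest.

### 2.2 Guarantees

A *goal* is a set $E$ of leaves. The *guarantee* $g(H,E)$ is the least probability of ending in $E$, over all strategies of the players outside $H$. By backward induction, it is the value at the root of the function $a=a_{H,E}$ given by
$$
a(v)=\begin{cases}
\mathbf 1_E(v) & \text{if $v$ is a leaf},\\
\sum_w\pi_v(w)a(w) & \text{if } i(v)\in H,\\
\min_w a(w) & \text{if } i(v)\notin H.
\end{cases}\tag{1}
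$$
Here and below, $w$ ranges over the children of $v$.

In a *coin-flipping protocol*, each leaf is labeled heads or tails. Its *success probability at $H$* is the smaller of $g(H,\text{heads})$ and $g(H,\text{tails})$.

In a *leader election protocol*, each leaf is labeled by a player. Its *success probability at $H$* is the guarantee of $H$ for the set of leaves labeled by members of $H$.

### 2.3 Wagers

**Definition 1.** A *wager of $H$ on $E$* is a function $L$ from the nodes to $[0,\infty)$ such that:

- (W1) $L=1$ at the root;
- (W2) $L(v)=\sum_w\pi_v(w)L(w)$ at every internal node $v$;
- (W3) $L(w)=L(v)$ for every child $w$ of a node $v$ with $i(v)\notin H$;
- (W4) $L=0$ at every leaf outside $E$.

Let $\|L\|$ be the largest value of $L$ at a leaf. The *exposure* of $L$ to player $i$ is the number $\sigma_i(L)\ge0$ defined by
$$
\sigma_i(L)^2=\sum_{v:\,i(v)=i}P(v)\sum_w\pi_v(w)\bigl(L(w)-L(v)\bigr)^2 .
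$$

The exposure measures how much of the gambler's variance is due to $i$. By (W3), it vanishes for $i\notin H$. All exposures are computed under the same distribution, that of fully honest play. This is what lets us compare the guarantees of different groups.

**Theorem 1.** *Fix a protocol.*

1. *A wager of $H$ on $E$ exists if and only if $g(H,E)>0$. In that case, the minimum of $\|L\|$ over such wagers is $1/g(H,E)$.*
2. *Every wager $L$ of $H$ satisfies*
$$\sum_{i\in H}\sigma_i(L)^2\le\|L\|-1.$$
3. *If $L$ is a wager of $H$ on $E$, $M$ is a wager of $H'$ on $E'$, and $E\cap E'=\emptyset$, then*
$$\sum_{i\in H\cap H'}\sigma_i(L)\,\sigma_i(M)\ge1.$$

When $H$ and $H'$ are disjoint, the last sum is empty. Two disjoint groups therefore cannot both have positive guarantees for incompatible goals, which is the fact behind Saks's impossibility theorem. Theorem 1 quantifies what changes when the groups overlap.

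## 3. Main Result

**Theorem 2.** *Let $h=(1+\delta)n/2$ be an integer, with $0<\delta\le1$, and let $0<\gamma\le1$. Suppose that a protocol has success probability at least $\varepsilon$ at a fraction at least $(1+\gamma)/2$ of the sets $H$ of size $h$.*

1. *If it is a coin-flipping protocol, then* $\displaystyle\varepsilon\le\frac{2\delta}{\gamma(1+\delta)+2\delta}$.
2. *If it is a leader election protocol, then* $\displaystyle\varepsilon\le\frac{4\delta}{\gamma(1+\delta)+2\delta}$.

*In particular, the worst-case success probability is at most $2\delta/(1+3\delta)$ for coin flipping, and at most $4\delta/(1+3\delta)$ for leader election.*

For odd $n$ and a bare majority, $\delta=1/n$. The worst-case bounds are then $2/(n+3)$ and $4/(n+3)$. The second gives $1/26$ for the council in the introduction.

Some dependence on $\gamma$ is unavoidable. Appointing player 1 outright succeeds with certainty at a fraction $(1+\delta)/2$ of the honest sets. Theorem 2 says that covering even 51 percent of them forces a success probability of $O(\delta)$.

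### 3.1 The role of overlap

The size of the honest sets matters only through the way in which two of them can overlap. Say that a random pair $(H,H')$ of subsets of $[n]$ has *overlap at most $(\theta,\theta')$* if
$$
\Pr(i\in H'\mid H=S)\le\theta\quad\text{and}\quad \Pr(i'\in H\mid H'=S')\le\theta'
$$
for all possible values $S$ of $H$ and $S'$ of $H'$, and all $i\in S$ and $i'\in S'$.

**Proposition 1.** *Let $E$ and $E'$ be disjoint goals, and let $(H,H')$ have overlap at most $(\theta,\theta')$. For all $\varepsilon,\varepsilon'\in(0,1]$,*
$$
\Pr\bigl(g(H,E)\ge\varepsilon\text{ and }g(H',E')\ge\varepsilon'\bigr)^2
\le\theta\theta'\Bigl(\frac1\varepsilon-1\Bigr)\Bigl(\frac1{\varepsilon'}-1\Bigr).
$$

Theorem 2 follows by taking two random majorities that intersect as little as possible. The first example below illustrates the definitions. The second shows that the constant in Proposition 1 cannot be reduced.

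**Example 1.** Three players announce fair bits $b_1,b_2,b_3$ in turn, and the outcome is their majority. The group $\{1,2\}$ guarantees outcome 1 with probability $1/4$. Its optimal wager pays $4$ when $b_1=b_2=1$. The squared exposures to players 1 and 2 are $1$ and $2$, so Part 2 of Theorem 1 holds with equality.

The optimal wager of $\{2,3\}$ on outcome 0 pays $4$ when $b_2=b_3=0$, and has exposure $1$ to player 2. The sum in Part 3 is therefore $\sqrt2$. By Theorem 2, no three-player protocol, however long, improves the success probability from $1/4$ to more than $1/3$.

**Example 2.** Each player objects with probability $q\in(0,1)$. Let $E$ be the goal that someone objects, and $E'$ the goal that no one does. Take $H$ to be a uniformly random singleton and $H'=[n]$. The overlap is at most $(1,1/n)$, and the guarantees are $q$ and $(1-q)^n$. Proposition 1 reads
$$
1\le\frac1n\Bigl(\frac1q-1\Bigr)\bigl((1-q)^{-n}-1\bigr).
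$$
For every $n$, the right side tends to $1$ as $q\to0$.

## 4. Applications

### 4.1 Selection with an honest minority

An honest minority cannot secure the chair, but it may secure a seat on a committee, or keep a random outcome out of a small set. Such tasks are studied by Feige (1999) and by Gradwohl, Vadhan, and Zuckerman (2006). They too obey a linear bound near their thresholds.

**Proposition 2.** *Let $r\ge2$ and $h=(1+\delta)n/r$ be integers, with $0<\delta\le1/(r-1)$. Put*
$$\rho=\frac{r\delta}{1+(r+1)\delta}.$$

1. *If the goals $E_1,\dots,E_r$ have empty intersection, then $g(H,E_j)\le\rho$ for some $j$ and some $H$ of size $h$.*
2. *If a protocol selects a committee of at most $r-1$ players, then for some $H$ of size $h$ the remaining players can exclude all of $H$ from the committee with probability at least $1-2\rho$.*

For instance, suppose that a protocol selects an element of a finite set, and divide that set into $r$ parts in any way. Apply Part 1 to the goals of avoiding each part. Some coalition of $n-h$ players can then steer the outcome into one particular part with probability at least $1-r\delta$.

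### 4.2 Restricted coalitions

Sometimes the honest set is known to belong to a family $\mathcal H$, perhaps because certain players would never conspire together. Let $c(\mathcal H)$ and $\ell(\mathcal H)$ be the suprema, over coin-flipping and leader election protocols respectively, of the least success probability at a member of $\mathcal H$.

**Proposition 3.**

1. *If some random pair of members of $\mathcal H$ has overlap at most $(\theta,\theta)$, then*
$$c(\mathcal H)\le\frac{\theta}{1+\theta}\quad\text{and}\quad\ell(\mathcal H)\le\frac{2\theta}{1+\theta}.$$
2. *For every power of two $m$, there is a family $\mathcal H$ on $2m+2$ players that satisfies this hypothesis with $\theta=1/m$, and for which*
$$\frac1{2m}\le c(\mathcal H)\le\frac1{m+1}\quad\text{and}\quad\frac1m\le\ell(\mathcal H)\le\frac2{m+1}.$$

As a bound in terms of overlap, Part 1 is therefore optimal up to a factor of two.

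## 5. Discussion

### 5.1 Leader election and coin flipping

The model is due to Ben-Or and Linial (1985); Dodis (2006) surveys the literature. Saks (1989) showed that an honest majority is necessary. Alon and Naor (1993) obtained protocols that withstand a linear number of cheaters, and Boppana and Narayanan (2000) reached every fraction below one half. The closest work to ours is Feige (1999), who gave the first protocol with success probability polynomial in $\delta$ and the first nontrivial upper bound. Theorem 2 strengthens the latter.

Goldreich, Goldwasser, and Linial (1998) prove a general bound of a different kind. If a goal has probability $p$ under honest play, then some $t$ players can raise its probability to at least $p^{1-t/n}$. For a coin, and $t$ close to $n/2$, this bounds the success probability by about $1-2^{-1/2}$. It does not vanish with the margin.

Another line of impossibility results restricts the number of rounds or the length of messages. See Russell, Saks, and Zuckerman (2002), Chattopadhyay, Gurumukhani, Ringach, and Servedio (2025), and Chattopadhyay and Gurumukhani (2026). Our bounds need neither restriction, but they give a vanishing success probability only near the threshold.

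### 5.2 On the method

The ingredients of the proof have precedents. A wager is a likelihood-ratio martingale, and martingale variance was used to bound coin-flipping protocols by Cleve and Impagliazzo (1993). Averaging over pairs of barely overlapping majorities is the device in Khrapchenko's (1971) lower bound on formula size.

Parts 2 and 3 of Theorem 1 have the form of the minimax version of the quantum adversary bound (Ambainis, 2002; Laplante, Lee, and Szegedy, 2006). The protocol for Proposition 3 uses the familiar binary search for the parity game of Karchmer and Wigderson (1990). Our contribution is to show that every full-information protocol supplies weights of this form, with a total controlled by its success probability.

## 6. Conclusion

An honest majority with margin $\delta$ cannot be guaranteed an honest leader with probability above $4\delta$. Similar bounds hold for committees and for restricted coalitions. In each case, the players shared by two groups must account for all of the conflict between the groups' guarantees.

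The main limitation is the absence of a matching protocol against all minority coalitions. Parts 2 and 3 of Theorem 1 cannot by themselves give a stronger bound there: constant exposures $(2h-n)^{-1/2}$ satisfy both inequalities when $\|L\|-1=h/(2h-n)$. Deciding whether the true exponent exceeds one will require a better protocol, or a property of wagers beyond their covariances.

## 7. Proofs

### 7.1 Preliminary results

**Lemma 1.** *If $L$ and $M$ satisfy (W1) and (W2), then*
$$
\sum_{z\text{ leaf}}P(z)L(z)M(z)-1
=\sum_{v\text{ internal}}P(v)\sum_w\pi_v(w)\bigl(L(w)-L(v)\bigr)\bigl(M(w)-M(v)\bigr).
$$

*Proof.* By (W2), the inner sum on the right equals $\sum_w\pi_v(w)L(w)M(w)-L(v)M(v)$. Multiply by $P(v)$, use $P(v)\pi_v(w)=P(w)$, and sum over $v$. The sum telescopes to the contribution of the leaves minus that of the root, which is $1$. ∎

**Lemma 2.** *Let $W\subseteq[n]$ satisfy $h\le|W|<2h$. Let $(H,H')$ be uniform among the ordered pairs of $h$-subsets of $W$ whose union is $W$. Then each of $H$ and $H'$ is a uniform $h$-subset of $W$, and the pair has overlap at most $(\theta,\theta)$, where $\theta=(2h-|W|)/h$.*

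*Proof.* The marginals are uniform by symmetry. Given $H$, the set $H'$ consists of $W\setminus H$ together with a uniform subset of $H$ of size $2h-|W|$. Each member of $H$ thus lies in $H'$ with conditional probability $\theta$. The same holds with the roles exchanged. ∎

**Lemma 3.** *Suppose that each leaf of a protocol names at most one player. Extend the protocol by having the named player announce a fair coin; leaves that name no one count as neither heads nor tails. For every $H$, the guarantees for heads and for tails both equal half the original guarantee that a member of $H$ is named.*

*Proof.* At an original leaf, the function in (1), for either side of the coin, equals $1/2$ if a member of $H$ is named and $0$ otherwise. Averages and minima commute with multiplication by $1/2$. ∎

**Lemma 4.** *Let $H_3,\dots,H_r$ be pairwise disjoint sets of players, and suppose that $g(H_j,E_j)>0$ for $3\le j\le r$. Let $W$ be the set of remaining players. There is a protocol whose leaves are original leaves lying in every one of $E_3,\dots,E_r$, and in which the guarantee of each $H\subseteq W$ for each goal is at least its original value.*

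*Proof.* If $r=2$, keep the original protocol. Otherwise write $a_j=a_{H_j,E_j}$. We prune the tree from the root down, maintaining $a_j>0$ for all $j\ge3$ at every retained node. This holds at the root.

At a retained node owned by a player in $W$, keep all children and their probabilities. By the minimum in (1), each $a_j$ remains positive.

At a retained node owned by a player in $H_j$, the average in (1) is positive, so some child has $a_j>0$. Keep only that child, with probability one. For $k\ne j$ the owner is outside $H_k$, so $a_k$ remains positive as well.

Every retained leaf therefore belongs to every $E_j$. For $H\subseteq W$, the pruning changes (1) only by taking some minima over fewer children. This cannot lower the guarantee. ∎

### 7.2 Proof of Theorem 1

*Part 1.* Let $L$ be a wager of $H$ on $E$, and fix any strategies for the players outside $H$. The expected value of $L$ is unchanged at each step: by (W2) at honest nodes, and by (W3) at the others. Its final expectation is therefore $1$. By (W4), play ends in $E$ with probability at least $1/\|L\|$. Hence $g(H,E)\ge1/\|L\|>0$.

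Conversely, suppose that $g=g(H,E)>0$, and let $a=a_{H,E}$. Set $L=1$ at the root. For a child $w$ of $v$, set
$$
L(w)=\begin{cases}
L(v)\,a(w)/a(v)&\text{if } i(v)\in H\text{ and }L(v)>0,\\
L(v)&\text{otherwise.}
\end{cases}
$$
We claim that $0\le L\le a/g$ at every node. The claim also ensures that $a(v)>0$ whenever we divide by it.

It holds at the root. Suppose that it holds at $v$. If $L(v)=0$, then $L(w)=0$. If $i(v)\in H$ and $L(v)>0$, then $L(w)=L(v)a(w)/a(v)\le a(w)/g$. If $i(v)\notin H$, then $L(w)=L(v)\le a(v)/g\le a(w)/g$ by (1). This proves the claim.

Properties (W1) and (W3) hold by construction, and (W2) follows from the definition of $L$ and (1). At the leaves, the claim gives (W4) and $\|L\|\le1/g$. Together with the first paragraph, this proves Part 1.

*Part 2.* Lemma 1 with $M\equiv1$ gives $\sum_zP(z)L(z)=1$. With $M=L$, it gives
$$
\sum_{i\in H}\sigma_i(L)^2=\sum_zP(z)L(z)^2-1\le\|L\|-1 .
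$$

*Part 3.* Since $E$ and $E'$ are disjoint, $L(z)M(z)=0$ at every leaf. The left side in Lemma 1 is thus $-1$. By (W3), only nodes owned by members of $H\cap H'$ contribute to the right side. By the Cauchy–Schwarz inequality, the total contribution of the nodes owned by $i$ is at least $-\sigma_i(L)\sigma_i(M)$. Summing over $i\in H\cap H'$ gives the result. ∎

### 7.3 Proof of Proposition 1

For each set $S$ with $g(S,E)\ge\varepsilon$, use Theorem 1 to fix a wager $L_S$ of $S$ on $E$ with $\|L_S\|\le1/\varepsilon$, and put $s_i(S)=\sigma_i(L_S)$. For all other sets, put $s_i(S)=0$. Define $s'_i(S)$ in the same way from $E'$ and $\varepsilon'$.

Let $p$ be the probability in the statement. By Part 3 of Theorem 1 and the Cauchy–Schwarz inequality,
$$
p\le\mathbf E\sum_{i\in H\cap H'}s_i(H)s'_i(H')
\le\Bigl(\mathbf E\sum_{i\in H\cap H'}s_i(H)^2\Bigr)^{1/2}
\Bigl(\mathbf E\sum_{i\in H\cap H'}s'_i(H')^2\Bigr)^{1/2},
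$$
where expectations are over the pair $(H,H')$. Conditioning on $H$ and using Part 2 of Theorem 1, we get
$$
\mathbf E\sum_{i\in H\cap H'}s_i(H)^2
=\mathbf E\sum_{i\in H}s_i(H)^2\Pr(i\in H'\mid H)
\le\theta\Bigl(\frac1\varepsilon-1\Bigr).
$$
The other expectation is likewise at most $\theta'(1/\varepsilon'-1)$. Squaring completes the proof. ∎

### 7.4 Proof of Theorem 2

We may assume that $\varepsilon>0$. Consider first a coin-flipping protocol. Draw $(H,H')$ as in Lemma 2 with $W=[n]$, so that
$$\theta=\frac{2h-n}{h}=\frac{2\delta}{1+\delta}.$$
Both sets are uniform. Each of the events $g(H,\text{heads})<\varepsilon$ and $g(H',\text{tails})<\varepsilon$ therefore has probability at most $(1-\gamma)/2$, and with probability at least $\gamma$ neither occurs. Proposition 1 gives $\gamma\le\theta(1/\varepsilon-1)$. Equivalently,
$$
\varepsilon\le\frac{\theta}{\gamma+\theta}=\frac{2\delta}{\gamma(1+\delta)+2\delta}.
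$$
Given a leader election protocol, Lemma 3 produces a coin-flipping protocol with success probability at least $\varepsilon/2$ at the same honest sets. Applying the bound just proved gives Part 2. The worst-case bounds are the case $\gamma=1$. ∎

### 7.5 Proof of Proposition 2

The assumptions on $\delta$ say that $(r-1)h\le n<rh$. Fix pairwise disjoint sets $H_3,\dots,H_r$ of size $h$, and let $W$ be the set of remaining players. Then $h\le|W|<2h$. The pair in Lemma 2 has
$$
\theta=\frac{rh-n}{h}=\frac{r\delta}{1+\delta},
\qquad\text{so that}\qquad\frac{\theta}{1+\theta}=\rho .
$$

*Part 1.* Let $\varepsilon$ be the minimum of $g(H,E_j)$ over all $j$ and all $H$ of size $h$, and assume that $\varepsilon>0$. Apply Lemma 4. Every leaf of the resulting protocol lies in each of $E_3,\dots,E_r$, so none lies in both $E_1$ and $E_2$. Every $h$-subset of $W$ still has guarantee at least $\varepsilon$ for each of these two goals. Proposition 1 gives $1\le\theta(1/\varepsilon-1)$, that is, $\varepsilon\le\rho$.

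*Part 2.* Let $\varepsilon$ be the minimum, over sets $H$ of size $h$, of the guarantee that the committee meets $H$. Assume that $\varepsilon>0$. Apply Lemma 4, with $E_j$ the goal that the committee meets $H_j$. In the resulting protocol, the committee always has at least $r-2$ members outside $W$, and hence at most one in $W$.

Name that member, if there is one, and apply Lemma 3. Every $h$-subset of $W$ then has guarantee at least $\varepsilon/2$ for each side of the coin. Proposition 1 gives $\varepsilon/2\le\rho$. ∎

### 7.6 Proof of Proposition 3

*Part 1.* If a coin-flipping protocol has success probability at least $\varepsilon>0$ throughout $\mathcal H$, then Proposition 1 gives $1\le\theta(1/\varepsilon-1)$. This bounds $c(\mathcal H)$. Lemma 3 gives $\ell(\mathcal H)\le2c(\mathcal H)$.

*Part 2.* The players are $A$, $B$, and the pairs $(j,b)$ with $j\in[m]$ and $b\in\{0,1\}$. The family $\mathcal H$ consists of the sets
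$$
\begin{aligned}
H_x&=\{A\}\cup\{(j,x_j):j\in[m]\},&&x\in\{0,1\}^m\text{ of odd parity},\\
H'_y&=\{B\}\cup\{(j,1-y_j):j\in[m]\},&&y\in\{0,1\}^m\text{ of even parity}.
\end{aligned}
$$
Choose $x$ uniformly among the odd strings, and obtain $y$ by flipping a uniformly random coordinate $j$. Then $H_x\cap H'_y=\{(j,x_j)\}$. Conditional on either set, $j$ is uniform. The pair thus has overlap at most $(1/m,1/m)$, and Part 1 gives both upper bounds.

For the lower bounds, consider the following protocol. It maintains an interval $J\subseteq[m]$ and a bit $\beta$, initially $J=[m]$ and $\beta=1$. While $|J|>1$:

1. Split $J$ into equal halves $J_0$ and $J_1$.
2. Player $A$ announces a fair bit $s$, and then player $B$ announces a fair bit $t$.
3. If $s\ne t$, replace $(J,\beta)$ by $(J_0,s)$. Otherwise, replace it by $(J_1,\beta\oplus s)$.

When $J=\{j\}$, player $(j,\beta)$ is elected.

Suppose that the honest set is $H_x$. Whatever $B$ does, with probability $2^{-\log_2m}=1/m$ each bit $s$ equals the parity of $x$ on the current $J_0$. In that event, by induction, the parity of $x$ on $J$ is always $\beta$. The leader is then $(j,x_j)\in H_x$.

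Suppose instead that the honest set is $H'_y$. Whatever $A$ does, with probability $1/m$ each bit $t$ equals the parity of $y$ on the current $J_0$. In that event, the parity of $y$ on $J$ is always $1-\beta$. Indeed, this holds initially. If $s\ne t$, the parity on $J_0$ is $t=1-s$. If $s=t$, the parity on $J_1$ is $(1-\beta)\oplus s=1-(\beta\oplus s)$. The leader is then $(j,1-y_j)\in H'_y$.

Thus $\ell(\mathcal H)\ge1/m$, and Lemma 3 gives $c(\mathcal H)\ge1/(2m)$. ∎
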